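\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\G}{{\mathfrak g}}

\begin{document}

\title{Finite presentation of formally smooth algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated, formally smooth associative algebra over
a field is finitely presented. We bound the degrees of its relations, and we
show that its word problem is solvable. We apply this to Hopf algebras and Lie
algebras of cohomological dimension one, and to finitely generated skew fields.
\end{abstract}

\maketitle

\subsection*{Introduction}

An associative algebra over a field $\kk$ is called formally smooth, or
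quasi-free, if morphisms out of it can be lifted along square-zero extensions
(\cite{Schelter,CQ}). Finitely generated algebras with this property play the
role of smooth affine varieties in noncommutative geometry (\cite{KR,Ginzburg}).
They are seldom noetherian, so it is not clear that they can be defined by
finitely many equations. In \cite{KR}, Section 1.1.3, finite presentation appears
as an additional hypothesis, under which formal smoothness can be verified by a
finite calculation.

This hypothesis is known to be automatic in special cases. For commutative
algebras, this is Hilbert's basis theorem. A connected graded formally smooth
algebra is free. For group algebras, it follows from the theorem of Stallings
and Dunwoody (\cite{Stallings,Dunwoody}), according to which a finitely
generated group of cohomological dimension $\leq 1$ over $\kk$ is virtually
free. As far as we know, the general case had not been settled, although we do
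not know of a place where it is stated as a conjecture. We settle it here, over
an arbitrary field:

(1) every finitely generated formally smooth algebra is finitely presented
(Section \ref{sect:main}). If $A = F/I$, where $F$ is free of finite rank, and
if a lifting $A\to F/I^2$ is given on the generators by polynomials of degree
$\leq m$ (with $m\geq 1$), then $I$ is generated by polynomials of degree $\leq m$.

(2) every relation of degree $d$ can be deduced from these polynomials without
exceeding the degree $d+(m-1)\lceil \log_2 d\rceil$. In particular, the word
problem of $A$ is solvable.

The proof uses no structure theory. It combines the description of formal
smoothness by liftings (\cite{Schelter,CQ}), which we recall in Section
\ref{sect:smooth}, with Cohn's weak algorithm in free algebras (\cite{Cohn}).
The new point is that together they allow one to divide the degree of a relation
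by two, up to an additive constant.

In Section \ref{sect:Hopf}, we deduce that finitely generated Hopf algebras and
Lie algebras of cohomological dimension one are finitely presented.

In Section \ref{sect:skew}, we prove that a finitely generated formally smooth
skew field is a universal localization of a finitely presented subalgebra.

In Section \ref{sect:final}, we show that the theorem fails under natural
weakenings of its hypotheses, and we mention some questions that we leave open.

\section{Formally smooth algebras and radial derivations}
\label{sect:smooth}

\subsection{}

All algebras are associative and unital over $\kk$. Ideals are two-sided, and
unadorned tensor products are over $\kk$. If $A$ is an algebra, we set
$A^e = A\otimes A^{\on{op}}$ and identify $A$-bimodules with left $A^e$-modules.
We denote by $\Omega_A$ the kernel of the multiplication $A\otimes A\to A$. The map
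$$
d : A\to\Omega_A, \qquad da = a\otimes 1-1\otimes a,
$$
is the universal derivation of $A$. The {\it Hochschild dimension} of $A$ is its
projective dimension as a bimodule.

We say that $A$ is {\it formally smooth} if for any algebra $B$ and any ideal $N$
of $B$ such that $N^2=0$, any morphism $A\to B/N$ lifts to a morphism $A\to B$.
We will use the following facts (\cite{Schelter}; \cite{CQ}, Sections 3 and 5):

-- $A$ is formally smooth if and only if $\Omega_A$ is a projective bimodule,
that is, if and only if its Hochschild dimension is $\leq 1$;

-- a formally smooth algebra is left and right hereditary.

\subsection{Radial derivations}

Let $F = \kk\langle x_1,\ldots,x_n\rangle$ be a free algebra, let $I$ be an ideal
of $F$, and set $A = F/I$. Let us call a $\kk$-linear derivation $\theta$ of $F$
{\it radial along $I$} if
\begin{equation} \label{radial}
\theta(F)\subset I, \qquad f-\theta(f)\in I^2 \quad \text{for any } f\in I.
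\end{equation}
The model for this definition is the Euler vector field of a tubular
neighborhood. The next statement is a reformulation of the criterion of
\cite{Schelter,CQ}.

\begin{prop} \label{prop:radial}
1) $A$ is formally smooth if and only if there exists a derivation of $F$ which
is radial along $I$.

2) Let $R$ be a set of generators of the ideal $I$, and let $\theta$ be a
derivation of $F$. If $\theta(x_i)\in I$ for each $i$ and $r-\theta(r)\in I^2$ for
each $r\in R$, then $\theta$ is radial along $I$.
\end{prop}

{\em Proof.} Let $\pi : F\to F/I^2$ be the projection. Assume that $A$ is formally
smooth. Then the identity of $A$ lifts to a morphism $A\to F/I^2$. Composing it
with $F\to A$, we get a morphism $\sigma : F\to F/I^2$, which vanishes on $I$ and
is congruent to $\pi$ modulo $I/I^2$. Set $\delta = \pi-\sigma$. Since $I/I^2$ has
square zero,
$$
\delta(fg) = \pi(f)\delta(g)+\delta(f)\sigma(g)
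= \pi(f)\delta(g)+\delta(f)\pi(g).
$$
Choose $e_i\in I$ such that $\pi(e_i) = \delta(x_i)$, and let $\theta$ be the
derivation of $F$ taking $x_i$ to $e_i$. Then $\theta(F)\subset I$. The
derivations $\pi\circ\theta$ and $\delta$ agree on the generators, so they are
equal. For $f\in I$, we get $\pi(\theta(f)) = \pi(f)$, which proves (\ref{radial}).

Conversely, let $\theta$ be radial. Since $\theta(f)\theta(g)\in I^2$, the map
$\pi-\pi\circ\theta$ is an algebra morphism $F\to F/I^2$. It vanishes on $I$, so
it induces a section $s : A\to F/I^2$ of the projection $F/I^2\to A$. Let
$\varphi : A\to B/N$ be a morphism, where $N^2=0$. As $F$ is free, the composed
map $F\to A\to B/N$ lifts to a morphism $F\to B$. This lift takes $I$ to $N$, so
it induces a morphism $\psi : F/I^2\to B$. Then $\psi\circ s$ lifts $\varphi$.

Let us prove 2). The Leibniz rule gives $\theta(F)\subset I$. Therefore, for
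$u,v\in F$ and $r\in R$,
$$
\theta(urv) = \theta(u)rv+u\theta(r)v+ur\theta(v)\equiv urv \mod I^2.
$$
Since the $urv$ span $I$, we get (\ref{radial}).
\hfill \qed \medskip

If $\sigma(x_i)$ is the class of a polynomial of degree $\leq m$, where $m\geq 1$,
then $e_i$ may be chosen of degree $\leq m$.

\subsection{Two explicit examples}

Let $F = \kk[x]$ and $I = (x^2-x)$, and set $\theta(x) = (2x-1)(x^2-x)$. For
$r = x^2-x$, we find
$$
\theta(r) = (2x-1)^2r = r+4r^2,
$$
so $\theta$ is radial.

Let $F = \kk\langle x,y\rangle$ and $I = (r)$, where $r = xy-1$. Set
$\theta(x) = 0$, $\theta(y) = yr$. Then $\theta(r) = xyr = r+r^2$, so $\theta$ is
again radial. Here $\theta(x)$ and $\theta(y)$ vanish at $x=y=0$, whereas $r$ does
not, so they do not generate $I$.

\section{The finite presentation theorem}
\label{sect:main}

\subsection{Outline of the proof}

We denote by $F_d$ the space of polynomials of degree $\leq d$ in $F$, and we set
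$I_d = I\cap F_d$. These spaces are finite-dimensional.

Let $\theta$ be radial along $I$, and let $J$ be the ideal generated by the
$\theta(x_i)$. We have $\theta(F)\subset J$, so
\begin{equation} \label{naive}
I = J+I^2.
\end{equation}
Such an equality, with $J$ finitely generated, does not by itself imply that $I$
is finitely generated (see Section \ref{sect:dim2}). What we use is that
(\ref{naive}) holds with a control of degrees. The derivation $\theta$ raises
degrees by at most a constant $c$. So if $f\in I_d$, then $f-\theta(f)$ is an
element of $I^2$ of degree $\leq d+c$. In a free algebra, such an element is a sum
of products of two elements of $I$, whose degrees add up to at most $d+c$. In each
product, one factor has degree $\leq (d+c)/2$, and we argue by induction on this
factor.

The precise statement is the following.

\begin{thm} \label{thm:main}
Let $A = F/I$ be formally smooth, where $F = \kk\langle x_1,\ldots,x_n\rangle$.
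Let $\theta$ be a derivation of $F$ which is radial along $I$, and let $m\geq 1$
be such that each $\theta(x_i)$ belongs to $F_m$.

1) The ideal $I$ is generated by $\theta(x_1),\ldots,\theta(x_n)$ and $I_{m-1}$.
In particular, it is generated by $I_m$, and $A$ is finitely presented.

2) For $d\geq 1$, any element of $I_d$ is a sum of products $ugv$, where $u,v$
are words, $g\in I_m$, and
$$
\deg(u)+\deg(g)+\deg(v)\leq d+(m-1)\lceil\log_2 d\rceil .
$$

3) If $\kk$ is a computable field, there is an algorithm which decides whether a
given element of $F$ belongs to $I$.
\end{thm}

By Proposition \ref{prop:radial}, such $\theta$ and $m$ exist for any finite
generating family of any formally smooth algebra.

\subsection{Details of the proof}

\subsubsection{Degrees in the square of an ideal}

The following lemma is a consequence of the weak algorithm (\cite{Cohn},
Chapter 2). We include a direct proof.

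\begin{lemma} \label{lemma:square}
For any ideal $I$ of $F$ and any $d\geq 0$, we have
$$
I^2\cap F_d = \sum_{i+j\leq d} I_iI_j .
$$
\end{lemma}

{\em Proof of Lemma.} The right side is contained in the left side. Let us prove
the converse.

Order the words by length, and the words of the same length lexicographically.
This is a well-ordering, compatible with left and right multiplication. For
$f\neq 0$, denote by $\ell(f)$ the largest word occurring in $f$. Then $\deg(f)$
is the length of $\ell(f)$, and $\ell(fg) = \ell(f)\ell(g)$.

Let $W$ be the set of all $\ell(f)$, where $f\in I-\{0\}$. Let $U\subset W$ be the
set of elements which have no proper prefix in $W$. For each $u\in U$, choose
$g_u\in I$ such that $\ell(g_u) = u$.

We first have
\begin{equation} \label{generation}
I = \sum_{u\in U} g_uF.
\end{equation}
Indeed, let $f\in I-\{0\}$. The shortest prefix $u$ of $\ell(f)$ lying in $W$
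belongs to $U$. Write $\ell(f) = uv$. For a suitable scalar $\lambda$, the element
$f-\lambda g_uv$ of $I$ is zero or has a smaller leading word, and
(\ref{generation}) follows by induction.

Let now $h_u$ be elements of $F$, almost all zero. No element of $U$ is a proper
prefix of another one, so the words $\ell(g_uh_u) = u\,\ell(h_u)$, for $h_u\neq 0$,
are pairwise distinct. The largest of them cannot cancel in $\sum_u g_uh_u$.
Therefore
\begin{equation} \label{no:cancel}
\deg(g_u)+\deg(h_u)\leq \deg\Big(\sum_{u'\in U} g_{u'}h_{u'}\Big)
\quad\text{whenever } h_u\neq 0.
\end{equation}

Finally, (\ref{generation}) gives $I^2 = \sum_u g_uFI = \sum_u g_uI$. So an element
of $I^2\cap F_d$ can be written $\sum_u g_uh_u$ with all $h_u$ in $I$. By
(\ref{no:cancel}), each nonzero term satisfies $\deg(g_u)+\deg(h_u)\leq d$.
\hfill \qed \medskip

\subsubsection{Proof of Theorem \ref{thm:main}}

Set $c = m-1$. For $D\geq 0$, let $J^{(D)}$ be the linear span of all products
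$ugv$, where $u,v$ are words, $g\in I_m$ and
$\deg(u)+\deg(g)+\deg(v)\leq D$. These spaces increase with $D$, they are
contained in $I$, and
\begin{equation} \label{mult}
F_aJ^{(D)}F_b\subset J^{(a+D+b)}.
\end{equation}

\medskip
{\it (a) The basic decomposition.}
Let $f\in I_d$. By the Leibniz rule, $\theta(f)$ is a linear combination of
products $u\,\theta(x_i)\,v$, where $u,v$ are words and
$\deg(u)+\deg(v)\leq d-1$. Since $\theta(x_i)\in I_m$, we get
$\theta(f)\in J^{(d+c)}\subset F_{d+c}$. By (\ref{radial}), $f-\theta(f)$ therefore
belongs to $I^2\cap F_{d+c}$. Lemma \ref{lemma:square} then gives
\begin{equation} \label{basic}
f\in\theta(f)+\sum_{i+j\leq d+c} I_iI_j .
\end{equation}

\medskip
{\it (b) Proof of 1).}
Let $I'$ be the ideal generated by the $\theta(x_i)$ and $I_{m-1}$. It is contained
in $I$ and it contains $\theta(F)$. Let us show by induction on $d$ that
$I_d\subset I'$. This is clear for $d\leq m-1$. Assume that $d\geq m$ and
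$I_{d-1}\subset I'$. Then $d+c\leq 2d-1$. So in each term of the sum in
(\ref{basic}), one of the indices $i,j$ is $\leq d-1$, and this term is contained
in $I'$. Therefore $I_d\subset I'$.

\medskip
{\it (c) Proof of 2).}
We will prove by induction on $s\geq 0$ that
\begin{equation} \label{induction}
I_d\subset J^{(d+sc)} \quad\text{for any } d\leq c+2^s.
\end{equation}
If $s=0$, then $d\leq m$, and $I_d\subset J^{(d)}$ by definition.

Let $s\geq 1$, $d\leq c+2^s$ and $f\in I_d$. By step (a), $\theta(f)$ belongs to
$J^{(d+c)}\subset J^{(d+sc)}$. Let $i,j$ be such that $i+j\leq d+c$. Then
$i+j\leq 2c+2^s$, so $\min(i,j)\leq c+2^{s-1}$. Assume for example that
$i\leq j$. The induction hypothesis and (\ref{mult}) give
$$
I_iI_j\subset J^{(i+(s-1)c)}F_j\subset J^{(i+j+(s-1)c)}\subset J^{(d+sc)}.
$$
The case $j\leq i$ is symmetric. Now (\ref{basic}) shows that $f\in J^{(d+sc)}$,
which proves (\ref{induction}). Statement 2) is obtained by taking
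$s = \lceil\log_2 d\rceil$.

\medskip
{\it (d) Proof of 3).}
Fix a basis of $I_m$ which contains a basis of each $I_j$, $j\leq m$. Then
$J^{(D)}$ is spanned by the products $ugv$ of degree $\leq D$, where $u,v$ are
words and $g$ belongs to this basis. There are finitely many such products, and
they can be listed. According to 2), an element of $F_d$ belongs to $I$ if and
only if it belongs to $J^{(D)}$, where $D = d+c\lceil\log_2 d\rceil$. This is
decided by solving a finite linear system. The proof of Theorem \ref{thm:main} is
complete.
\hfill \qed \medskip

\begin{remark}
The algorithm of step (d) depends on $A$ through a basis of $I_m$. We do not claim
that this basis can be computed from an arbitrary finite presentation of $A$.
\end{remark}

\subsection{Fields of definition}

The finite calculation of \cite{KR} is now available for every finitely generated
formally smooth algebra. This has the following consequences.

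\begin{prop}
1) Let $A$ be a finitely generated formally smooth algebra. There exist a finitely
generated subfield $\kk_0$ of $\kk$ and a finitely presented formally smooth
$\kk_0$-algebra $A_0$, such that $A\simeq\kk\otimes_{\kk_0}A_0$.

2) If $\kk$ is computable, there is a recursively enumerable list of finite
presentations, which define up to isomorphism exactly the finitely generated
formally smooth $\kk$-algebras.
\end{prop}

{\em Proof.} Write $A = F/I$ and let $\theta$ be radial along $I$. By Theorem
\ref{thm:main}, $I$ has a finite set $R$ of generators, containing the
$\theta(x_i)$. For each $r\in R$, we have an identity
\begin{equation} \label{certificate}
r-\theta(r) = \sum_\alpha u_\alpha r'_\alpha v_\alpha r''_\alpha w_\alpha ,
\end{equation}
where the sum is finite, $r'_\alpha,r''_\alpha\in R$ and
$u_\alpha,v_\alpha,w_\alpha\in F$.

Conversely, assume that we are given a derivation $\theta$, a finite set $R$
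containing the $\theta(x_i)$, and identities (\ref{certificate}). Then $F/(R)$ is
formally smooth, by Proposition \ref{prop:radial}.

To prove 1), we take for $\kk_0$ the field generated by all the coefficients of
these data, and we set $A_0 = \kk_0\langle x_1,\ldots,x_n\rangle/(R)$. To prove 2),
we enumerate all such data.
\hfill \qed \medskip

\subsection{Idempotent ideals}

\begin{prop}
Let $A$ be a finitely generated formally smooth algebra. Any ideal $N$ of $A$ such
that $N = N^2$ is finitely generated, and these ideals satisfy the ascending chain
condition.
\end{prop}

{\em Proof.} Let us show that $A/N$ is formally smooth. Let $A/N\to B/M$ be a
morphism, where $M^2=0$. The composed map $A\to B/M$ lifts to a morphism $A\to B$.
This lift takes $N$ to $M$, so it takes $N = N^2$ to zero, and it factors through
$A/N$.

Write $A = F/I$. Theorem \ref{thm:main}, applied to $A/N$, says that the preimage
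of $N$ in $F$ is a finitely generated ideal. So $N$ is finitely generated. The
union of an ascending chain of idempotent ideals is idempotent, hence finitely
generated, so the chain is stationary.
\hfill \qed \medskip

\section{Hopf algebras, Lie algebras and monoids}
\label{sect:Hopf}

The {\it cohomological dimension} of a Hopf algebra is the projective dimension of
its trivial left module $\kk$. The cohomological dimension of a Lie algebra $\G$
is that of its enveloping algebra $U\G$. The following lemma is classical (see
\cite{CE}, Chapter X).

\begin{lemma} \label{lemma:Hopf}
A Hopf algebra $A$ of cohomological dimension $\leq 1$ is formally smooth.
\end{lemma}

{\em Proof.} We denote the antipode by $S$ and the coproduct by
$a\mapsto a_{(1)}\otimes a_{(2)}$. The formula
$$
(u\otimes v)\cdot a = ua_{(1)}\otimes S(a_{(2)})v
$$
defines a right action of $A$ on $A\otimes A$, commuting with the outer bimodule
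structure. The map $u\otimes v\mapsto u_{(1)}\otimes u_{(2)}v$ is bijective, with
inverse $u\otimes v\mapsto u_{(1)}\otimes S(u_{(2)})v$. It transforms this action
into right multiplication on the first factor. So $A\otimes A$ is a free right
$A$-module, and multiplication identifies $(A\otimes A)\otimes_A\kk$ with $A$.

The functor $M\mapsto (A\otimes A)\otimes_AM$, from left modules to bimodules, is
therefore exact. It preserves projectivity and takes $\kk$ to $A$. So the
Hochschild dimension of $A$ is $\leq 1$.
\hfill \qed \medskip

\begin{thm} \label{thm:Hopf}
1) If a Hopf algebra has cohomological dimension $\leq 1$ and is finitely
generated as an algebra, then it is finitely presented as an algebra.

2) A finitely generated Lie algebra of cohomological dimension $\leq 1$ is
finitely presented. If $\kk$ is computable, its word problem is solvable.

3) Let $M$ be a finitely generated monoid, such that $\kk M$ is formally smooth.
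Then $M$ is finitely presented.
\end{thm}

{\em Proof.} 1) follows from Lemma \ref{lemma:Hopf} and Theorem \ref{thm:main}.

Let us prove 2). Write the Lie algebra as $\G = {\mathfrak f}/{\mathfrak r}$, where
${\mathfrak f}$ is a free Lie algebra of finite rank. Then $U\G = F/I$, where
$F = U{\mathfrak f}$ and $I$ is generated by ${\mathfrak r}$. By Lemma
\ref{lemma:Hopf} and Theorem \ref{thm:main}, $I$ is finitely generated, so it is
generated by a finite subset $R$ of ${\mathfrak r}$. Let $\G'$ be the quotient of
${\mathfrak f}$ by the Lie ideal generated by $R$. The surjection $\G'\to\G$
induces an isomorphism $U\G'\to U\G$. Since $\G'$ embeds in $U\G'$, this surjection
is injective. In the same way, ${\mathfrak r} = {\mathfrak f}\cap I$, so the
statement on the word problem follows from Theorem \ref{thm:main}, 3).

Let us prove 3). A finite generating family of $M$ gives a presentation
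$\kk M = F/I$, where $I$ is spanned by the differences $u-v$ of words with the same
image in $M$. Since $I$ is finitely generated, finitely many of these differences
generate it. Let $M'$ be the monoid defined by the corresponding relations $u=v$.
Then $\kk M'\to\kk M$ is an isomorphism, hence so is $M'\to M$.
\hfill \qed \medskip

\begin{remark}
For groups, 3) and Lemma \ref{lemma:Hopf} recover the finite presentation
statement of \cite{Stallings,Dunwoody}, without the theory of ends. They do not
recover virtual freeness. For Lie algebras, 2) could not be deduced from a
freeness theorem valid over every field: in characteristic $p>2$, there are
finitely generated Lie algebras of cohomological dimension one which are not free
(\cite{MUZ}).
\end{remark}

\section{Skew fields}
\label{sect:skew}

In this section, skew fields contain $\kk$ in their center. We say that a skew
field $E$ is finitely generated if it has a finite subset which is contained in no
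proper skew subfield containing $\kk$. In general, $E$ is then not finitely
generated as an algebra, so Theorem \ref{thm:main} does not apply to it directly.

\subsection{Universal localizations}

Let $A$ be an algebra and let $\Sigma$ be a set of morphisms between finitely
generated projective $A$-modules. The {\it universal localization}
$A\to A_\Sigma$ is the universal algebra morphism under which all elements of
$\Sigma$ become invertible (\cite{Schofield}). A morphism $A\to B$ is called a
{\it homological epimorphism} if the multiplication $B\otimes_AB\to B$ is bijective
and $\on{Tor}_i^A(B,B) = 0$ for $i>0$. We will use:

\begin{thm} (see \cite{KS}, Theorem 6.1) \label{thm:KS}
If $A$ is hereditary, a morphism $A\to B$ is a homological epimorphism if and only
if it is a universal localization.
\end{thm}

A universal localization of a formally smooth algebra is formally smooth. Indeed,
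let $\varphi : A_\Sigma\to B/N$ be a morphism, where $N^2=0$. Its restriction to
$A$ lifts to a morphism $A\to B$. A map between finitely generated projective
$B$-modules is invertible as soon as it is invertible modulo $N$. So this lift
extends to $A_\Sigma$, and the extension lifts $\varphi$ by the universal property.
For example, the free skew field is a universal localization of the free algebra
(\cite{Cohn}, Chapter 7), so it is formally smooth.

\subsection{Finitely presented models}

\begin{thm} \label{thm:skew}
A finitely generated skew field $E$ is formally smooth if and only if it is a
universal localization of a finitely presented formally smooth subalgebra.
\end{thm}

{\em Proof.} We have just seen that the condition is sufficient. Assume that $E$
is formally smooth, and let $x_1,\ldots,x_n$ generate it as a skew field.

\medskip
{\it (a) A splitting over $E$.}
Let us call a subalgebra of $E$ {\it admissible} if it is generated by
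$x_1,\ldots,x_n,y_1,\ldots,y_r$, where each $y_j$ is the inverse of a nonzero
element $p_j$ of the subalgebra generated by $x_1,\ldots,x_n,y_1,\ldots,y_{j-1}$.
Admissible subalgebras form a directed family. Their union is a skew subfield, so
it is equal to $E$.

Any derivation $\delta$ of $E$ with values in a bimodule satisfies
\begin{equation} \label{inverse}
\delta(y_j) = -y_j\,\delta(p_j)\,y_j.
\end{equation}
It follows that the $dx_i$ generate the bimodule $\Omega_E$. Let $V$ be a vector
space with basis $v_1,\ldots,v_n$, and let
$$
q : E\otimes V\otimes E\to\Omega_E
$$
be the bimodule map taking $1\otimes v_i\otimes 1$ to $dx_i$. It is surjective and
$\Omega_E$ is projective, so $q$ has a section $s$. Then $\nabla = s\circ d$ is a
derivation $E\to E\otimes V\otimes E$, and $q\circ\nabla = d$.

\medskip
{\it (b) Construction of the subalgebra.}
Choose an admissible subalgebra $A$, such that the $n$ tensors $\nabla(x_i)$ belong
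to $A\otimes V\otimes A$. By (\ref{inverse}) and induction on $j$, the same is true
of the $\nabla(y_j)$. So $\nabla$ restricts to a derivation
$A\to A\otimes V\otimes A$, which corresponds to a bimodule map
$$
s_A : \Omega_A\to A\otimes V\otimes A.
$$
The map $q$ restricts to a map $A\otimes V\otimes A\to\Omega_A$, and
$q\circ\nabla = d$ shows that this restriction is a left inverse of $s_A$. So
$\Omega_A$ is projective, and $A$ is formally smooth. Since $A$ is a finitely
generated algebra, Theorem \ref{thm:main} implies that it is finitely presented.

\medskip
{\it (c) $A\to E$ is a universal localization.}
Consider the natural map
$$
\iota : E\otimes_A\Omega_A\otimes_AE\to\Omega_E.
$$
Its image contains the $dx_i$, so it is surjective. The maps $s\circ\iota$ and
$E\otimes_As_A\otimes_AE$ agree on the generators $da$, $a\in A$, so they are
equal. The second one has a left inverse, so $\iota$ is injective.

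The sequence $0\to\Omega_A\to A\otimes A\to A\to 0$ splits as a sequence of right
modules, and $\Omega_A$ is a projective bimodule. So
$$
0\to\Omega_A\otimes_AE\to A\otimes E\to E\to 0
$$
is a projective resolution of the left $A$-module $E$. After we apply
$E\otimes_A-$, its differential is identified by $\iota$ with the inclusion
$\Omega_E\subset E\otimes E$. Therefore $E\otimes_AE = E$ and
$\on{Tor}_i^A(E,E) = 0$ for $i>0$. Since $A$ is hereditary, we conclude by Theorem
\ref{thm:KS}.
\hfill \qed \medskip

\subsection{Skew subfields}

\begin{prop} \label{prop:sub}
Let $D$ be a formally smooth skew field, for example a free skew field. Let $E$ be
a finitely generated skew subfield of $D$, of finite Hochschild dimension. Then
$E$ is formally smooth, so it is a universal localization of a finitely presented
formally smooth subalgebra.
\end{prop}

{\em Proof.} Set $T = E^e$ and $T' = D\otimes E^{\on{op}}$. Then $T'$ is a nonzero
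free $T$-module, on the left and on the right.

Let us show that $T'$ is left hereditary. If $M$ is a left $T'$-module, we have an
exact sequence
$$
0\to\Omega_D\otimes_DM\to D\otimes M\to M\to 0.
$$
Since $M$ is free over $E^{\on{op}}$, $D\otimes M$ is free over $T'$. Since
$\Omega_D$ is a projective bimodule, $\Omega_D\otimes_DM$ is a direct summand of a
sum of copies of $D\otimes M$. So $M$ has projective dimension $\leq 1$.

Now $\Omega_E$ is a finitely generated left ideal of $T$, by (\ref{inverse}). So
$T'\otimes_T\Omega_E$ is a left ideal of $T'$, and it is projective.

Let $M$ be any finitely generated $T$-module such that $T'\otimes_TM$ is
projective, and let $M_1$ be the kernel of a surjection $T^a\to M$. Then
$T'\otimes_TM_1$ is a direct summand of $(T')^a$. It is therefore projective and
finitely generated, and $M_1$ is finitely generated by faithful flatness.
Iterating, we get a resolution of $\Omega_E$ by free $T$-modules of finite rank.
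It follows that for $i>0$,
$$
\on{Ext}^i_T(\Omega_E,T)\otimes_TT'
= \on{Ext}^i_{T'}(T'\otimes_T\Omega_E,T') = 0,
$$
so $\on{Ext}^i_T(\Omega_E,T) = 0$.

By assumption, the projective dimension $r$ of $\Omega_E$ is finite. Truncating the
above resolution, we get a resolution $P_\bullet$ of length $r$ by finitely
generated projective modules. If $r>0$, the vanishing of
$\on{Ext}^r_T(\Omega_E,T)$ means that the dual of $P_r\to P_{r-1}$ is surjective.
Then $P_r\to P_{r-1}$ is split injective, which contradicts the definition of $r$.
So $r=0$, and $E$ is formally smooth. The last statement follows from Theorem
\ref{thm:skew}.
\hfill \qed \medskip

\section{Concluding remarks}
\label{sect:final}

\subsection{Hochschild dimension two} \label{sect:dim2}

Bestvina and Brady (\cite{BB}) constructed finitely generated groups $G$ which are
not finitely presented, and for which the trivial $\ZZ G$-module $\ZZ$ has a
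resolution of length $2$ by finitely generated projective modules. The functor
used in Lemma \ref{lemma:Hopf} then gives a resolution of $\kk G$ of length $2$ by
finitely generated projective bimodules. On the other hand, $\kk G$ is not finitely
presented, by the argument of Theorem \ref{thm:Hopf}, 3).

So Theorem \ref{thm:main} does not extend to homologically smooth algebras of
dimension two. For a presentation $\kk G = F/I$, the bimodule $I/I^2$ is a second
syzygy of $\kk G$, so it is finitely generated. Hence (\ref{naive}) holds for a
finitely generated ideal $J$, although $I$ is not finitely generated.

\subsection{Flatness instead of projectivity}

Let $G$ be the wreath product $(\ZZ/2\ZZ)\wr\ZZ$, and assume that the
characteristic of $\kk$ is not $2$. Since $G$ is an extension of $\ZZ$ by a locally
finite $2$-group, we have $H_i(G,M) = 0$ for $i\geq 2$ and any $\kk G$-module $M$.
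So the bimodule $\Omega_{\kk G}$ is flat. The group $G$ is finitely generated and
not finitely presented (\cite{Baumslag}), and the same is true of $\kk G$. So the
projectivity of $\Omega_A$ cannot be replaced by its flatness.

\subsection{Other base rings}

Let $R$ be a commutative ring with an idempotent ideal $N$ which is not finitely
generated. Then $R/N$ has the lifting property in the category of $R$-algebras,
and it is not finitely presented. So Theorem \ref{thm:main} is false over a general
base ring. We do not know whether it holds over $\ZZ$; the proof of Lemma
\ref{lemma:square} uses division by leading coefficients.

\subsection{Subfields of the free skew field}

In Proposition \ref{prop:sub}, the assumption on the Hochschild dimension cannot be
dropped for a general $D$. Let $D$ be the skew field of fractions of the Weyl
algebra ${\mathbb F}_p\langle x,y\rangle/(yx-xy-1)$, viewed as an algebra over its
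center $\kk = {\mathbb F}_p(x^p,y^p)$. It is central simple, hence formally smooth.
Its subfield $\kk(x) = \kk[t]/(t^p-x^p)$ is not formally smooth: any derivation of
$\kk[t]$ kills $t^p-x^p$, so none is radial.

We do not know whether the assumption can be dropped when $D$ is a free skew field.
If so, Theorem \ref{thm:skew} would apply to all its finitely generated skew
subfields.

\end{document}
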